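\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ext}{\mbox{$\bigwedge$}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dimaff}{dim_{aff}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Tropical bounds for the singular value pressure]{Tropical bounds for the singular value pressure and H\"older continuity of the affinity dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

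\begin{document}

\begin{abstract}
Let $A$ be a finite tuple of invertible contracting $d\times d$ matrices. Feng and Shmerkin (2014) proved that its affinity dimension is a continuous function of $A$. We show that this function is H\"older continuous at every tuple, and uniformly so near every tuple whose dimension is not an integer. No irreducibility is assumed. Near an integer value, the modulus of continuity is at worst a negative power of a logarithm, and such a modulus does occur. The proof bounds the variation of the singular value pressure by the largest tropical eigenvalue of a matrix of block norms.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation: the theorems of Falconer and of Feng and Shmerkin}
Let $X$ be an invertible $d\times d$ matrix with singular values $\sigma_1\geq\dots\geq\sigma_d$. Falconer's \emph{singular value function} is
\[
\varphi^s(X)=\sigma_1\dotsm\sigma_k\,\sigma_{k+1}^{s-k}\qquad(0\leq k\leq s\leq k+1\leq d),
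\]
extended by $\varphi^s(X)=|\det X|^{s/d}$ for $s\geq d$. Given a tuple $A=(A_1,\dots,A_N)$ of such matrices and a word $w=w_1\dotsm w_n$ over $[N]:=\{1,\dots,N\}$, write $A_w=A_{w_1}\dotsm A_{w_n}$. The \emph{pressure} of $A$ is
\[
P(A,s)=\lim_{n\to\infty}\frac1n\log Z_n(A,s),\qquad Z_n(A,s)=\sum_{|w|=n}\varphi^s(A_w).
\]
Call $A$ \emph{contracting} if $N\geq2$ and $\|A_i\|<1$ for all $i$. Then $P(A,\cdot)$ has a unique zero, the \emph{affinity dimension} $\dimaff A$. For real matrices, $\min(d,\dimaff A)$ bounds the Hausdorff dimension of the self-affine set defined by the maps $x\mapsto A_ix+v_i$. Equality holds for almost all translations if the norms are less than $1/2$~\cite{falconer,solomyak}, and in the plane under explicit separation and irreducibility conditions~\cite{bhr}.

The continuity of $\dimaff$ was a long-standing question, answered by Feng and Shmerkin~\cite{fs}. Morris~\cite{morris} gave a second proof, which also shows that the dimension is computable. Neither proof gives a H\"older modulus. To our knowledge it has remained open whether there is one, as there is for the eigenvalues of a single matrix. The answer is not obvious, since the closely related Lyapunov exponents of random products can fail to be H\"older continuous~\cite{dks}.

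\subsection{Main result}
We answer this question. Put $\|A-B\|=\max_i\|A_i-B_i\|$ and
\[
\beta(s)=\begin{cases}s&\text{if }0<s<1,\\ 1&\text{if $s$ is a positive integer or $s>d$},\\ \dist(s,\mathbb Z)&\text{otherwise.}\end{cases}
\]
Our main result (Theorem~\ref{main}) consists of the two inequalities
\begin{align}
|P(A,s)-P(B,s)|&\leq C(A)\,\|A-B\|^{\beta(s)/d},\label{e-point}\\
|P(A,s)-P(B,s)|&\leq H\,\|A-B\|^{\beta(s)^H/H}.\label{e-unif}
\end{align}
They hold for $0<s\leq d$ and for $A,B$ in a compact set of invertible tuples, and $H$ depends only on this set. Hence the affinity dimension is H\"older continuous at every point, and uniformly H\"older near every point where it is not an integer (Corollary~\ref{cor-dim}). The last restriction cannot be dropped (Proposition~\ref{p-log}).

The exponent in~\eqref{e-point} is optimal when $d\geq2$ and either $s\leq1$ or $s$ is an integer less than $d$. The constant $H$ in~\eqref{e-unif} is not explicit. For $s\leq1$ and for $d-1\leq s<d$, which covers the planar case, we also obtain the explicit uniform exponents $s/d$ and $(d-s)/d$ (Theorem~\ref{explicit}).

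\subsection{Related work}
One step of the proof is related to the tropical bound of Akian, Gaubert and Marchesini~\cite{agm},
\begin{equation}\label{e-agm}
|\lambda_1\dotsm\lambda_k|\leq U_k\,\gamma_1\dotsm\gamma_k ,
\end{equation}
which extends an inequality of Friedland~\cite{friedland}. Here the $\lambda_j$ are the eigenvalues of a matrix, the $\gamma_j$ are its tropical eigenvalues, and $U_k$ depends on its pattern. These authors pass to the $k$th exterior power, separate a combinatorial factor from a maximum cycle mean, and show that a cycle of $k$-subsets decomposes into cycles of the original graph. A similar principle holds for a perturbation of a block diagonal tuple (Theorem~\ref{tropical}). There, one classical diagonal scaling, determined by the cycles of the original graph, serves for all exterior powers at once.

Before~\cite{fs}, Falconer and Sloan~\cite{sloan} had proved continuity under an irreducibility condition. Jurga and Morris~\cite{jurga} proved analyticity for irreducible planar tuples preserving a cone. For the joint spectral radius, Wirth~\cite{wirth} obtained local Lipschitz continuity at irreducible sets, and Epperlein and Wirth~\cite{ew} obtained pointwise H\"older continuity, using triangular forms and rescaled norms. These last arguments rely on extremal norms, which are not available for a product of powers of two different norms such as $\varphi^s$.

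Several ingredients below are borrowed. Bounding the pressure from below by a robust family of long products is the idea of~\cite{fs}. Lemma~\ref{l-regular} is a quantitative form of a consequence of the theorem of Abels, Margulis and Soifer~\cite{ams}. The reduction to completely reducible tuples, and the estimate $Z_n\leq Ce^{nP}$ for them, can be found in the work of Bochi and Morris~\cite{bm}. What we add is the perturbation bound, with constants controlled by a semialgebraic function of the tuple. This control is what turns~\eqref{e-point} into~\eqref{e-unif}.

Section~\ref{s-prelim} collects the background. Section~\ref{s-main} proves the main result, and Section~\ref{s-explicit} gives the explicit exponents. Section~\ref{s-opt} contains the examples and a comparison with~\eqref{e-agm}.

\section{Preliminary results}\label{s-prelim}
\subsection{Exterior powers and the pressure}
Matrices are complex, $\|\cdot\|$ is the Euclidean operator norm, and $\rho$ is the spectral radius. For $L\geq2$, let $\G_L$ be the compact set of $N$-tuples with $\|A_i\|\leq L$ and $\|A_i^{-1}\|\leq L$ for all $i$.

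Fix $0<s\leq d$. Let $J=\{j\in[d]\mid |s-j|<1\}$ and $\beta_j=1-|s-j|$. Since $\|\ext^jX\|=\sigma_1\dotsm\sigma_j$, we have
\[
\varphi^s(X)=\prod_{j\in J}\|\ext^jX\|^{\beta_j},\qquad \#J\leq2,\qquad\sum_{j\in J}\beta_j\leq1,\qquad\min_{j\in J}\beta_j=\beta(s).
\]
We often omit $s$ from $\varphi^s$, $Z_n$, $P$ and $\beta$. The function $\varphi$ is submultiplicative. Hence $P$ is invariant under simultaneous conjugation, and for $A\in\G_L$,
\begin{equation}\label{e-basic}
Z_n(A)\geq e^{nP(A)},\qquad |P(A)-\log N|\leq d\log L .
\end{equation}
For all $s,t\geq0$, the ratio $\varphi^{s+t}/\varphi^s$ lies between $\sigma_d^t$ and $\sigma_1^t$, so that
\begin{equation}\label{e-slope}
-t\log\max_i\|A_i^{-1}\|\leq P(A,s+t)-P(A,s)\leq t\log\max_i\|A_i\| .
\end{equation}

\subsection{Cycle means and diagonal scalings}
The \emph{maximum cycle mean} of a nonnegative square matrix $R=(r_{ab})$ is
\[
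\rho_{\max}(R)=\max\,(r_{a_1a_2}r_{a_2a_3}\dotsm r_{a_qa_1})^{1/q},
\]
where $q\geq1$ and the indices $a_1,\dots,a_q$ are distinct. It is the largest tropical eigenvalue of $R$, see~\cite{agm}. The following dual description is classical.

\begin{lem}\label{l-scale}
If $\gamma>\rho_{\max}(R)$, there is a positive vector $t$ with $r_{ab}t_b\leq\gamma t_a$ for all $a,b$.
\end{lem}
\begin{proof}
Let $t_a$ be the largest weight, for the matrix $R/\gamma$, of a walk starting at $a$, the empty walk having weight $1$. It is finite because every cycle has weight less than $1$. Prefixing the arc $(a,b)$ to a walk gives the inequality.
\end{proof}

\subsection{Semisimple tuples}
Let $\pi(X)=\bigotimes_{j=1}^d\ext^jX$. This is a matrix of order $m=\prod_j\binom dj$, and
\[
\|\pi(X)\|=\prod_j\|\ext^jX\|,\qquad \rho(\pi(X))=\prod_j\rho(\ext^jX).
\]
Put $\ell=m^2$, and let $\mathcal A$ be the linear span of the matrices $\pi(A_u)$ with $0\leq|u|\leq\ell$. The spans obtained for increasing lengths grow strictly until they stabilize, so $\mathcal A$ is the unital algebra generated by the $\pi(A_i)$.

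\begin{defn}
Let $\kappa\geq2$. A tuple $A$ is \emph{$\kappa$-semisimple} if $A\in\G_\kappa$ and
\[
\|X\|\leq\kappa\max_{|u|\leq\ell}|\tr(X\pi(A_u))|\qquad\text{for all }X\in\mathcal A .
\]
\end{defn}

\begin{lem}\label{l-chev}
An invertible tuple acting completely reducibly on $\C^d$ is $\kappa$-semisimple for all large $\kappa$.
\end{lem}
\begin{proof}
The tuple has the same invariant subspaces as the group it generates. By Chevalley's theorem (see~\cite{serre}), in characteristic zero, a tensor product of finite dimensional completely reducible representations of any group is completely reducible. As $\pi$ is a subrepresentation of a tensor power of $\C^d$, the algebra $\mathcal A$ acts completely reducibly, and so it has no nonzero nil ideal.

The elements $X\in\mathcal A$ with $\tr(XY)=0$ for all $Y\in\mathcal A$ form an ideal. They are nilpotent, since all their powers have trace zero. So this ideal is zero, and the maximum in the definition is a norm on $\mathcal A$.
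\end{proof}

\begin{defn}\label{d-kappa}
Let $A\in\G_L$. Consider the numbers $\kappa\geq L$ for which there are a unitary matrix $U$ and a partition of $[d]$ into intervals such that the $U^*A_iU$ are block upper triangular and their block diagonal parts form a $\kappa$-semisimple tuple. We define $\kappa(A)$ as $1$ plus the infimum of these numbers.
\end{defn}

Taking an orthonormal basis adapted to a composition series, we see from Lemma~\ref{l-chev} that $\kappa(A)$ is finite. The property in Definition~\ref{d-kappa} is preserved when $\kappa$ increases, so it holds for $\kappa=\kappa(A)$.

\subsection{Semialgebraic functions}
We use three standard facts, for which see \cite[Chapter~2]{bcr} and \cite[Chapters~3 and~4]{vdd}.
\begin{itemize}
\item[(S1)] A set or a function defined by a first order formula over the ordered field $\R$ is semialgebraic.
\item[(S2)] The domain of a semialgebraic function has a finite partition into semialgebraic sets on each of which the function is continuous. A nonempty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S=\dim\overline S$.
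\item[(S3)] A continuous semialgebraic function on a closed semialgebraic set is bounded by a polynomial.
\end{itemize}
We identify $\C$ with $\R^2$. Definition~\ref{d-kappa} involves finitely many words and finitely many partitions. So by (S1), the set $\G_L$ and the function $A\mapsto\kappa(A)$ are semialgebraic. This function need not be locally bounded.

\section{Main result}\label{s-main}

\begin{thm}\label{main}
There are constants $K=K(d,N)$ and $H=H(d,N,L)$ such that, for all $A,B\in\G_L$ and $0<s\leq d$,
\begin{itemize}
\item[(a)] $|P(A,s)-P(B,s)|\leq\kappa(A)^K\,\|A-B\|^{\beta(s)/d}$;
\item[(b)] $|P(A,s)-P(B,s)|\leq H\,\|A-B\|^{\beta(s)^H/H}$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-dim}
Let $A$ be an invertible contracting tuple, and let $s=\dimaff A$.
\begin{itemize}
\item[(a)] As $B\to A$, we have $|\dimaff B-\dimaff A|=O(\|B-A\|^{\beta(s)/d})$.
\item[(b)] If $s$ is not an integer, then $\dimaff$ is H\"older continuous on a neighbourhood of $A$.
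\item[(c)] In all cases there are $C,c>0$ such that, for all distinct $B,B'$ near $A$,
\[
|\dimaff B-\dimaff B'|\leq C\,\bigl|\log\|B-B'\|\bigr|^{-c}.
\]
\end{itemize}
\end{cor}

The proofs are given in Section~\ref{s-proof}, after some auxiliary results. Throughout this section, $K,K_1,K_2,\dots$ denote constants depending only on $d$ and $N$, and $K$ may increase from one line to the next. Since $\kappa\geq2$, a factor depending only on $d$ and $N$ can be absorbed into $\kappa^K$.

\subsection{Perturbation of the partition sums}

\begin{lem}\label{l-pert}
Let $A\in\G_L$ satisfy $Z_n(A)\leq Ge^{np}$ for all $n\geq0$. Let $B$ be a tuple with $\eps:=2^dL\|B-A\|\leq1$.
\begin{itemize}
\item[(a)] We have $Z_n(B)\leq G(1+3G\eps^\beta)^ne^{np}$ for all $n$.
\item[(b)] Let $0<\xi\leq1$. Call $w$ \emph{$\xi$-unstable} if $\|\ext^jB_w-\ext^jA_w\|>\xi\|\ext^jA_w\|$ for some $j\in J$. The sum of $\varphi(A_w)$ over the $\xi$-unstable words of length $n$ is at most
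\[
\xi^{-1}G\bigl((1+G\eps^\beta)^n-1\bigr)e^{np}.
\]
\end{itemize}
\end{lem}
\begin{proof}
Write $B_i=A_i(\Id+E_i)$. Then $\|E_i\|\leq2^{-d}\eps$, and
\[
\|\ext^j(\Id+E_i)-\Id\|\leq(1+\|E_i\|)^j-1\leq\eps .
\]
Let $|w|=n$ and $S\subset[n]$. Cutting $w$ after each position in $S$ produces $\#S+1$ factors, the last one possibly empty. Let $\nu_j(w,S)$ be the product of $\|\ext^jA_v\|$ over these factors $v$, and let $\Phi(w,S)=\prod_{j\in J}\nu_j(w,S)^{\beta_j}$. By submultiplicativity, $\nu_j(w,S)$ is nondecreasing in $S$. Summing over the factors independently gives
\begin{equation}\label{e-Phi}
\sum_{|w|=n}\Phi(w,S)\leq G^{\#S+1}e^{np}.
\end{equation}
Expanding the product $\ext^jB_w$ gives
\begin{equation}\label{e-expand}
\|\ext^jB_w-\ext^jA_w\|\leq\sum_{S\neq\varnothing}\eps^{\#S}\nu_j(w,S).
\end{equation}
The function $x\mapsto x^{\beta_j}$ is subadditive, and $\eps^{\beta_j}\leq\eps^\beta$. Therefore
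\[
\varphi(B_w)\leq\prod_{j\in J}\sum_{S_j\subset[n]}\eps^{\beta\#S_j}\nu_j(w,S_j)^{\beta_j}\leq\sum_{S\subset[n]}(3\eps^\beta)^{\#S}\,\Phi(w,S),
\]
because at most $3^{\#S}$ families $(S_j)_{j\in J}$ have union $S$. With~\eqref{e-Phi}, this proves~(a).

Suppose that $w$ is $\xi$-unstable for the index $j$. Raise~\eqref{e-expand} to the power $\beta_j$, multiply by the other factor of $\varphi(A_w)$ if there is one, and use $\xi\leq\xi^{\beta_j}$. We get
\[
\xi\,\varphi(A_w)\leq\sum_{S\neq\varnothing}\eps^{\beta\#S}\Phi(w,S),
\]
and (b) follows from~\eqref{e-Phi}.
\end{proof}

\subsection{Words with large eigenvalues}

\begin{lem}\label{l-near}
Let $X,Y_1,\dots,Y_q$ be square matrices of the same order $m'\leq m$. Suppose that $\|X\|\leq1$, $\rho(X)\geq c>0$, and $\|Y_t-X\|\leq(c/8m)^m$ for all $t$. Then $\rho(Y_1\dotsm Y_q)\geq(c/2)^q$.
\end{lem}
\begin{proof}
Choose $r\in[c/2,c]$ at distance at least $c/4m$ from the moduli of all the eigenvalues of $X$. Then $r<\rho(X)$, and for $|z|=r$,
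\[
\|(z\Id-X)^{-1}\|\leq\frac{\|z\Id-X\|^{m'-1}}{|\det(z\Id-X)|}\leq\frac12\Bigl(\frac{8m}c\Bigr)^m .
\]
Let $\mathcal Y$ be the block matrix with $Y_t$ in position $(t,t+1\bmod q)$ and zeros elsewhere. Define $\mathcal X$ in the same way, with every $Y_t$ replaced by $X$. The matrix $\mathcal X$ is unitarily similar to $\bigoplus_{\omega^q=1}\omega X$, so its resolvent satisfies the same bound on the circle $|z|=r$.

Since $\|\mathcal Y-\mathcal X\|\leq(c/8m)^m$, no matrix on the segment $[\mathcal X,\mathcal Y]$ has an eigenvalue on this circle. By continuity of the eigenvalues, $\rho(\mathcal Y)>r$. Finally, $\rho(\mathcal Y)^q=\rho(Y_1\dotsm Y_q)$.
\end{proof}

In the rest of this subsection, $A$ is $\kappa$-semisimple. We set
\[
c=(m\kappa^{1+d^2\ell})^{-1},\qquad\xi=\tfrac13(c/8m)^m .
\]
Both numbers are at least $\kappa^{-K}$. Call a word $w$ \emph{regular} if $\rho(\ext^jA_w)\geq c\|\ext^jA_w\|$ for all $j\in[d]$. Let $Z_n^{\mathrm{reg}}$ be the sum of $\varphi(A_w)$ over the regular words of length $n$.

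\begin{lem}\label{l-regular}
For every $n\geq1$, there is $n'\in[n,n+\ell]$ with $Z_{n'}^{\mathrm{reg}}\geq\kappa^{-K}Z_n(A)$.
\end{lem}
\begin{proof}
Let $|w|=n$. As $\pi(A_w)\in\mathcal A$, there is a word $u$ with $|u|\leq\ell$ and
\[
m\,\rho(\pi(A_{wu}))\geq|\tr\pi(A_{wu})|\geq\kappa^{-1}\|\pi(A_w)\|\geq\kappa^{-1-d^2\ell}\|\pi(A_{wu})\| .
\]
So the product of the ratios $\rho(\ext^jA_{wu})/\|\ext^jA_{wu}\|$ is at least $c$. Each ratio is at most $1$, hence $wu$ is regular. Moreover, $\varphi(A_{wu})\geq\kappa^{-d\ell}\varphi(A_w)$. The map $w\mapsto wu$ is injective and $|u|$ takes at most $\ell+1$ values, which gives the result.
\end{proof}

\begin{lem}\label{l-lower}
Let $B$ be an invertible tuple, and let $\W$ be a set of regular words of length $n\geq1$, none of which is $\xi$-unstable. Then
\[
e^{nP(B)}\geq\kappa^{-K}\sum_{w\in\W}\varphi(A_w).
\]
\end{lem}
\begin{proof}
Put $X_w^j=\ext^jA_w/\|\ext^jA_w\|$. The unit ball of a real normed space of dimension at most $2m^2$ is covered by at most $(3/\xi)^{2m^2}$ balls of radius $\xi$. So $\W$ splits into at most $(3/\xi)^{4m^2}\leq\kappa^K$ classes, within each of which $\|X^j_w-X^j_v\|\leq2\xi$ for all $j\in J$.

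Let $\W'$ be a class with the largest sum of the $\varphi(A_w)$, and fix $v\in\W'$. For $w\in\W'$ and $j\in J$, the matrix $\ext^jB_w/\|\ext^jA_w\|$ is within $3\xi$ of $X_v^j$. By Lemma~\ref{l-near}, for any $w^1,\dots,w^q\in\W'$,
\[
\|\ext^jB_{w^1\dotsm w^q}\|\geq(c/2)^q\prod_{t=1}^q\|\ext^jA_{w^t}\| .
\]
Since $\sum_j\beta_j\leq1$, it follows that $Z_{qn}(B)\geq\bigl(\frac c2\sum_{w\in\W'}\varphi(A_w)\bigr)^q$. Let $q\to\infty$.
\end{proof}

\begin{prop}\label{p-ss}
If $A$ is $\kappa$-semisimple, then $|P(B)-P(A)|\leq\kappa^K\|B-A\|^\beta$ whenever the right-hand side is at most $1$.
\end{prop}
\begin{proof}
Write $P=P(A)$. By~\eqref{e-basic}, $e^{\ell|P|}\leq\kappa^K$. Lemmas~\ref{l-regular} and~\ref{l-lower}, the latter with $B=A$, give
\[
Z_n(A)\leq\kappa^Ke^{n'P}\leq Ge^{nP}\qquad\text{with }G=\kappa^{K_1}.
\]
Assume $B\neq A$, and put $\eps=2^d\kappa\|B-A\|$ and $\delta=\eps^\beta$. If the constant $K$ of the statement is large enough, then $\eps\leq1$, and Lemma~\ref{l-pert}(a) gives $P(B)\leq P+3G\delta$.

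We turn to the lower bound. By Lemma~\ref{l-regular} and~\eqref{e-basic}, every interval $[n,n+\ell]$ with $n\geq1$ contains an $n'$ such that
\[
Z^{\mathrm{reg}}_{n'}\geq\kappa^{-K_2}e^{n'P}.
\]
If $n'G\delta\leq1$, then by Lemma~\ref{l-pert}(b) the $\xi$-unstable words of length $n'$ contribute at most $2\xi^{-1}G^2n'\delta\,e^{n'P}$ to this sum. Hence, for a suitable $K_3$, they contribute at most half of it as long as $n'\leq n_0:=\kappa^{-K_3}/\delta$.

If the constant $K$ of the statement is large enough, then $n_0\geq2(\ell+1)$, so we can choose $n'\in[n_0/2,n_0]$. Lemma~\ref{l-lower}, applied to the remaining regular words, gives $e^{n'P(B)}\geq\kappa^{-K_4}e^{n'P}$. Thus
\[
P(B)\geq P-\frac{2K_4\log\kappa}{n_0}\geq P-\kappa^K\delta .
\]
Both bounds have the required form, since $\delta\leq2^d\kappa\|B-A\|^\beta$.
\end{proof}

\subsection{The tropical bound}
In the next statement, the individual blocks of $B-A^0$ need not be small. Only their products along cycles matter.

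\begin{thm}\label{tropical}
Let $A^0$ be a $\kappa$-semisimple tuple, block diagonal for some partition of $[d]$ into intervals. Let $B$ be an invertible tuple, and define the matrix of block norms $R=(r_{ab})$ by $r_{ab}=\max_i\|(B_i-A_i^0)_{ab}\|$. Then
\[
|P(B,s)-P(A^0,s)|\leq\kappa^K\rho_{\max}(R)^{\beta(s)}
\]
whenever the right-hand side is less than $1$.
\end{thm}
\begin{proof}
Let $\gamma>\rho_{\max}(R)$, take $t$ as in Lemma~\ref{l-scale}, and let $T$ be the diagonal matrix equal to $t_a\Id$ on the $a$th block. It commutes with $A^0$. So every block of $T^{-1}B_iT-A^0_i$ has norm at most $\gamma$, and
\[
\|T^{-1}BT-A^0\|\leq d\gamma .
\]
Apply Proposition~\ref{p-ss} to $A^0$ and to $T^{-1}BT$, which has the same pressure as $B$. Then let $\gamma$ decrease to $\rho_{\max}(R)$.
\end{proof}

\subsection{Choice of a scale}
A tuple with large $\kappa(A)$ will be replaced by a nearby tuple for which $\kappa$ is under control. The new tuple has to be close compared with a power of its own $\kappa$.

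\begin{lem}\label{l-loj}
Let $Y$ be a compact semialgebraic subset of a finite dimensional real space with a semialgebraic norm, and let $\kappa\colon Y\to[2,\infty)$ be semialgebraic. There is $h$ with the following property. For all $M\geq2$, $0<\eta\leq1/2$ and $x\in Y$, there is $y\in Y$ such that
\[
\kappa(y)\leq\eta^{-M^h}\qquad\text{and}\qquad\|x-y\|\leq\eta\,\kappa(y)^{-M}.
\]
\end{lem}
\begin{proof}
We use induction on $\dim Y$. Take a partition of $Y$ as in (S2), and let $Y'$ be the closure of the union of the sets $\overline S\setminus S$ over its parts $S$. Then $Y'\subset Y$ is compact and semialgebraic, and $\dim Y'<\dim Y$. A point of $Y\setminus Y'$ lies in the closure of only one part, so $\kappa$ is continuous on $Y\setminus Y'$.

If $Y'$ is empty, as it is when $\dim Y=0$, then $\kappa$ is bounded, and $y=x$ works for $h$ large. Otherwise, (S3) applied on the closed set $\{(x,t)\in Y\times\R\mid t\dist(x,Y')=1\}$ gives $C,p>0$ such that
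\[
\kappa(x)\leq C\dist(x,Y')^{-p}\qquad(x\in Y\setminus Y').
\]
Let $x'$ be a point of $Y'$ nearest to $x$. The induction hypothesis, applied to $Y'$ with $\eta^2$ in place of $\eta$, gives a constant $h'$ and a point $y\in Y'$ with
\[
\kappa(y)\leq\eta^{-2M^{h'}},\qquad\|x'-y\|\leq\tfrac\eta2\,\kappa(y)^{-M}.
\]
Put $k=2+2M^{h'+1}$. If $\|x-x'\|\leq\eta^k$, then $\|x-x'\|\leq\frac\eta2\kappa(y)^{-M}$, and this $y$ works. If not, then $\kappa(x)\leq C\eta^{-pk}$, and $y=x$ works. In both cases $h$ can be chosen in terms of $C,p,h'$ only, because $M\geq2$ and $\eta\leq1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor-dim}}\label{s-proof}
Put $\eps=\|A-B\|$. By~\eqref{e-basic}, we always have
\begin{equation}\label{e-triv}
|P(A)-P(B)|\leq2d\log L ,
\end{equation}
so we may assume $0<\eps\leq1$.

\emph{Part} (a). After a unitary change of basis, $A$ is block upper triangular and its block diagonal part $A^0$ is $\kappa$-semisimple, with $\kappa=\kappa(A)\geq L$. The matrix of block norms of $A-A^0$ has no cycle of positive weight, so Theorem~\ref{tropical} gives $P(A)=P(A^0)$.

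The matrix $R$ of block norms of $B-A^0$ satisfies $r_{ab}\leq\eps$ for $a\geq b$, and $r_{ab}\leq L$ for $a<b$. Every cycle has length at most $d$ and contains an arc with $a\geq b$. Hence
\[
\rho_{\max}(R)\leq L\eps^{1/d}.
\]
If $\kappa^KL\eps^{\beta/d}<1$, then Theorem~\ref{tropical} gives the result. Otherwise it follows from~\eqref{e-triv}, after increasing $K$.

\emph{Part} (b). Fix $K\geq2$ as in (a). Let $h$ be given by Lemma~\ref{l-loj} for the function $\kappa(\cdot)$ on $\G_L$. Set $M=Kd/\beta$, and define $\eta$ by $\eps=\eta^{1+M^{h+1}}$.

If $\eta\leq1/2$, the lemma provides $A'\in\G_L$ such that, with $\kappa=\kappa(A')$,
\[
\|A-A'\|\leq\eta\kappa^{-M}\qquad\text{and}\qquad\eps\leq\eta\kappa^{-M}.
\]
Applying (a) at the point $A'$, once with $A$ and once with $B$, we get
\[
|P(A)-P(B)|\leq3\kappa^K(\eta\kappa^{-M})^{\beta/d}=3\eta^{\beta/d}.
\]
If $\eta>1/2$, then~\eqref{e-triv} gives the bound $4d(\log L)\,\eta^{\beta/d}$. Finally, $\eta^{\beta/d}=\eps^\alpha$ with
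\[
\alpha=\frac{\beta}{d\,(1+(Kd/\beta)^{h+1})}\geq\frac{\beta^H}{H}
\]
for a constant $H$ depending only on $d,K,h$. This proves (b).\qed

\begin{proof}[Proof of Corollary~\ref{cor-dim}]
Choose $L$ so that a neighbourhood of $A$ consists of tuples in $\G_L$ whose norms are at most $1-1/L$. For $B,B'$ in this neighbourhood and $t=\dimaff B$, we have $0<t\leq L\log N$, and~\eqref{e-slope} gives
\begin{equation}\label{e-dim}
|\dimaff B-\dimaff B'|\leq L\,|P(B,t)-P(B',t)| .
\end{equation}
For $t>d$, the pressure $\log\sum_i|\det B_i|^{t/d}$ is Lipschitz in $B$, uniformly for bounded $t$. So it suffices to estimate the right-hand side of~\eqref{e-dim} for $t\leq d$.

Part (a) follows from Theorem~\ref{main}(a). In particular $\dimaff$ is continuous. If $s$ is not an integer, $\beta(\dimaff B)$ is thus bounded below near $A$, and (b) follows from Theorem~\ref{main}(b).

For (c), let $\eps=\|B-B'\|\leq1/e$ and $\theta=|\log\eps|^{-1/(2H)}$. If $\beta(t)\geq\theta$, Theorem~\ref{main}(b) gives the bound $H\exp(-|\log\eps|^{1/2}/H)=O(\theta)$. Otherwise $t$ is within $\theta$ of an integer $k\in[0,d]$. By~\eqref{e-slope}, replacing $t$ by $k$ changes each pressure by at most $\theta\log L$. At $k\geq1$ the first case applies, since $\beta(k)=1$, and at $k=0$ both pressures equal $\log N$.
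\end{proof}

\section{An explicit uniform exponent}\label{s-explicit}
When $\varphi^s$ is a power of a single norm, the scaling can be constructed directly and Lemma~\ref{l-loj} is not needed. We compare the Euclidean norm with an almost extremal one, as is done for the joint spectral radius in~\cite{bochi,ew}.

\begin{thm}\label{explicit}
Let $0<s\leq1$. There is $C=C(d,N,L,s)$ such that
\[
|P(A,s)-P(B,s)|\leq C\|A-B\|^{s/d}\qquad(A,B\in\G_L).
\]
For $d-1\leq s<d$ and $s>0$, the same holds with the exponent $(d-s)/d$.
\end{thm}
\begin{proof}
For $d-1\leq s<d$, we have $\varphi^s(X)=\|X^\sharp\|^{d-s}$, where $X^\sharp=|\det X|^{1/(d-s)}X^{-\top}$. The map $X\mapsto X^\sharp$ is multiplicative and locally Lipschitz, so the second statement follows from the first.

Let $s\leq1$. Below, $C$ denotes various constants depending on $d,N,L,s$. Write $\|A-B\|=\tau^d$. By~\eqref{e-triv}, we may assume that $\tau>0$ is small. Set $p=P(A)+\tau^s$ and
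\[
F(v)=\sum_we^{-p|w|}\|A_wv\|^s,
\]
where the sum runs over all finite words. The function $F$ is continuous and homogeneous of degree $s$. It satisfies $F(v)\geq\|v\|^s$ and $\sum_{|w|=n}F(A_wv)\leq e^{np}F(v)$.

Choose $v_1,\dots,v_d$ in $\{F\leq1\}$ so that $Q=(v_1,\dots,v_d)$ has the largest possible $|\det Q|$. By Cramer's rule, $|(Q^{-1}v)_a|^s\leq F(v)$ for all $v$ and $a$. Hence
\[
Z_n(Q^{-1}AQ)\leq\sum_{|w|=n}\sum_{a,b}|(Q^{-1}A_wv_b)_a|^s\leq d^2e^{np}.
\]
By the singular value decomposition of $Q$, after a unitary change of basis we have $Z_n(T^{-1}AT)\leq d^2e^{np}$, where $T=\Diag(t_1,\dots,t_d)$ and $t_1\geq\dots\geq t_d>0$.

Cut $[d]$ into blocks at the places where $t_a/t_{a+1}>1/\tau$. Define a positive diagonal matrix $T'$ by
\[
t'_a/t'_{a+1}=\min(t_a/t_{a+1},1/\tau).
\]
Its condition number is at most $\tau^{1-d}$. Let $A^\flat$ be obtained from $A$ by deleting the blocks above the diagonal. Both conjugations multiply the deleted entries by at most $\tau$, so
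\begin{equation}\label{e-flat}
\|T^{-1}(A^\flat-A)T\|\leq dL\tau,\qquad\|T'^{-1}(B-A^\flat)T'\|\leq(dL+1)\tau .
\end{equation}
The matrices $T^{-1}A_iT$ have norm at most $C$, by the bound on $Z_1$, and determinant at least $L^{-d}$ in modulus. So $T^{-1}AT\in\G_C$, and likewise $T^{-1}A^\flat T\in\G_C$ for small $\tau$. Lemma~\ref{l-pert}(a) gives
\[
Z_n(T^{-1}A^\flat T)\leq d^2e^{n(p+C\tau^s)}.
\]

The ratio $t'_a/t_a$ is constant on each block and nondecreasing in $a$. Since $A_w^\flat$ is block lower triangular, every entry of $T'^{-1}A^\flat_wT'$ is at most as large in modulus as the corresponding entry of $T^{-1}A_w^\flat T$. Thus $T'^{-1}A^\flat T'\in\G_C$, and
\[
Z_n(T'^{-1}A^\flat T')\leq d^3e^{n(p+C\tau^s)}.
\]
By~\eqref{e-flat} and a second use of Lemma~\ref{l-pert}(a), $P(B)\leq P(A)+C\tau^s$. Exchanging $A$ and $B$ completes the proof.
\end{proof}

\section{Optimality of the exponents and comparison with the bounds for eigenvalues}\label{s-opt}

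\subsection{Cyclic perturbations}
Let $d\geq2$. Let $\Gamma_\eps$ be the monomial matrix with entries $1$ in the positions $(a,a+1)$ and $\eps$ in the position $(d,1)$. Its maximum cycle mean is $\eps^{1/d}$.

\begin{prop}\label{p-sharp}
If $0<s\leq1$, or if $s$ is an integer in $[1,d-1]$, the exponent $\beta(s)/d$ in~\eqref{e-point} cannot be increased.
\end{prop}
\begin{proof}
For an integer $s$, take $N=1$, $A=\Id+\Gamma_0$ and $B=\Id+\Gamma_\eps$. The eigenvalues of $B$ are $1+\eps^{1/d}\omega$ with $\omega^d=1$. So $P(A)=0$ and $P(B)=\log|\lambda_1\dotsm\lambda_s|\sim c\,\eps^{1/d}$, where $c>0$ is the sum of the $s$ largest real parts of the $d$th roots of unity.

For $s\leq1$, take $N=d$. Let $D_i$ be the diagonal matrix with $2$ in position $i$ and $1$ elsewhere on the diagonal. Put $A_i=D_i(\Id+\Gamma_0)$ and $B_i=D_i(\Id+\Gamma_\eps)$. By Theorem~\ref{tropical}, $A$ has the same pressure as $(D_1,\dots,D_d)$, namely $\log z$ with $z=2^s+d-1$.

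The formula $\mu_a(i)=(D_i)_{aa}^s/z$ defines distinct probability measures $\mu_1,\dots,\mu_d$ on $[N]$. Let
\[
b=\max_{a\neq a'}\sum_i\sqrt{\mu_a(i)\mu_{a'}(i)}<1 .
\]
Let $q$ be the least integer such that $Q:=\binom qd\geq4\eps^{-s}$, let $h$ be the least integer such that $Qb^h\leq1$, and put $n=(q+1)h$. Then $n=O(\eps^{-s/d}|\log\eps|)$.

Consider the $Q$ walks $x=(x_0,\dots,x_n)$ from $1$ to $1$ that go once around the cycle $1\to2\to\dots\to d\to1$, moving at $d$ of the times $h,2h,\dots,qh$ and staying in place otherwise. All entries of $B$ are nonnegative. So for each such walk and each word of length $n$,
\[
(B_w)_{11}^s\geq\eps^sz^n\mu_x(w),\qquad\text{where }\mu_x(w)=\prod_{t=1}^n\mu_{x_{t-1}}(w_t).
\]
Two distinct walks differ during $h$ consecutive steps, so $\sum_w\min(\mu_x(w),\mu_{x'}(w))\leq b^h$. It follows that
\[
\sum_w\max_x\mu_x(w)\geq Q-\binom Q2b^h\geq Q/2 .
\]
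The entry $(B_w)_{11}$ is supermultiplicative in $w$. Therefore $e^{nP(B)}\geq\sum_{|w|=n}(B_w)_{11}^s\geq2z^n$, and $P(B)-P(A)\geq c\,\eps^{s/d}/|\log\eps|$ for some $c>0$.
\end{proof}

\subsection{Dimensions close to an integer}
The next example uses the mechanism behind the known examples of non-H\"older Lyapunov exponents~\cite{dks}.

\begin{prop}\label{p-log}
There are real contracting pairs $A^{(h)},B^{(h)}$ of $3\times3$ matrices, converging as $h\to\infty$ to the same invertible contracting pair of affinity dimension $1$, such that
\[
\|A^{(h)}-B^{(h)}\|\leq e^{-h},\qquad\dimaff B^{(h)}-\dimaff A^{(h)}\geq c/h^2
\]
for some $c>0$. In particular, $\dimaff$ is not H\"older continuous on any neighbourhood of the limit.
\end{prop}
\begin{proof}
Let $h\geq1$ be an integer. Put $\theta=1/(54h)$ and $\lambda=10^\theta/(2\cosh\theta)$, so that $1/2<\lambda<3/5$. Index the two letters by $i=\pm1$, and let
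\[
X_i=\frac1{10}\begin{pmatrix}e^{i}&0\\0&e^{-i}\end{pmatrix},\qquad
Y_i=\frac1{10}\begin{pmatrix}e^{i}&e^{-h}\\e^{-h}&e^{-i}\end{pmatrix}.
\]
Take $A_i^{(h)}=\Diag(\lambda,X_i)$ and $B_i^{(h)}=\Diag(\lambda,Y_i)$. The matrices $X_i,Y_i$ have norm less than $2/5$, and their inverses have norm less than $50$. Hence $\varphi^{1+\theta}(A^{(h)}_w)=\lambda^{|w|}\|X_w\|^\theta$, and similarly for $B^{(h)}$.

Let $\Sigma_w$ be the sum of the letters of $w$. Since $\|X_w\|=10^{-|w|}e^{|\Sigma_w|}$, we get
\[
P(A^{(h)},1+\theta)=\log(2\lambda\cosh\theta)-\theta\log10=0 .
\]
So $\dimaff A^{(h)}=1+\theta$.

Now let $|w|=n=108h^2$. A walk from $1$ to $1$ may stay at $1$, or move to $2$ at the first step and return at the last. The better of these two walks gives
\[
(Y_w)_{11}\geq10^{-n}e^{|\Sigma_w|-2-2h}.
\]
The second and fourth moments show that the mean of $|\Sigma_w|$ over all words is at least $\sqrt{n/3}=6h$. By supermultiplicativity of $(Y_w)_{11}$ and Jensen's inequality,
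\[
P(B^{(h)},1+\theta)\geq\log(2\lambda)-\theta\log10+\frac{\theta\,(6h-4h)}n=\theta^2-\log\cosh\theta\geq\frac{\theta^2}2 .
\]
By~\eqref{e-slope}, $\dimaff B^{(h)}\geq1+\theta+\theta^2/(2\log50)$.
\end{proof}

\subsection{Comparison with the bounds for eigenvalues}
For $N=1$ and an integer $s=k$, the quantity $e^P$ is the left-hand side of~\eqref{e-agm}. Theorem~\ref{tropical} is then a two-sided estimate of $|\lambda_1\dotsm\lambda_k|$ near a diagonalizable matrix, in terms of the largest tropical eigenvalue of the perturbation.

As in~\cite{agm}, it is essential to take cycle means in the original graph. The $k$th exterior power of a Jordan block of order $d$ with nonzero eigenvalue has a Jordan block of order $k(d-k)+1$. Treating $\ext^kB$ as an arbitrary perturbation of $\ext^kA$ would therefore give only the exponent $1/(k(d-k)+1)$ in place of $1/d$.

Two quantitative questions remain. We do not know the best uniform exponent for $1<s<d-1$. Nor do we know the best exponent $c$ in Corollary~\ref{cor-dim}(c), which in general is at most $2$ by Proposition~\ref{p-log}.

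\end{document}
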